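\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coind}{coind}
\def\cC{\mathcal{C}}\def\cD{\mathcal{D}}\def\cT{\mathcal{T}}
\def\cX{\mathcal{X}}\def\cY{\mathcal{Y}}\def\cS{\mathcal{S}}\def\cP{\mathcal{P}}
\def\hD{\widehat{\mathcal{D}}}
\def\fX{\mathfrak{X}}\def\fY{\mathfrak{Y}}\def\fm{\mathfrak{m}}
\def\Z{\mathbb{Z}}\def\eps{\varepsilon}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem*{mythm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{A characterization of torsion theories in orbit categories of types $A$ and $D$}
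\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}
\setcounter{section}{-1}
\maketitle

\begin{abstract}
Let $\cT$ be the triangulated hull of the orbit category of a category of type $A$ or $D$, of arbitrary rank, under a free group action. Whenever $\cT$ is Hom-finite, we classify its torsion theories by configurations of arcs together with sets of tubes. This applies to the cluster categories of all infinite Dynkin types, in every Calabi--Yau dimension $w\neq1$, and to the derived categories of all finite dimensional gentle algebras.
\end{abstract}

\section{Introduction}

The cluster category of Dynkin type $A_\infty$, due to Holm and J\o rgensen \cite{HJ}, is an orbit category of the derived category of an infinite quiver. It is also the perfect derived category of the graded gentle algebra $k[\xi]/(\xi^2)$ with $\xi$ in degree $2$. Each description places it in a large family, and both families consist of triangulated hulls of orbit categories.

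Following \cite{IY}, a pair $(\cX,\cY)$ of subcategories of a triangulated category is a \emph{torsion theory} if $\Hom(\cX,\cY)=0$ and every object $t$ fits in a triangle $x\to t\to y\to$ with $x\in\cX$, $y\in\cY$. Then $\cY=\cX^\perp$. The t-structures are the torsion theories with $\Sigma\cX\subseteq\cX$, and the co-t-structures are those with $\Sigma^{-1}\cX\subseteq\cX$.

Ng \cite[Theorem 3.18]{Ng} characterized the torsion theories in the cluster category of type $A_\infty$ by conditions on crossing arcs and on fountains. Her theorem was extended to the categories generated by a $w$-spherical object \cite{CP}, to type $A_\infty^\infty$ \cite{CZZ}, to the $2$-Calabi--Yau categories of Igusa and Todorov \cite{GHJ}, and to their completions \cite{Fr}. There are finite rank versions for types $A_n$ and $D_n$, for tubes, and for cluster categories of surfaces \cite{HJR,Ch,ZZZ}. For gentle algebras, Chan and Demonet \cite{CD} classified the torsion classes of the \emph{module} category.

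This paper treats all Hom-finite hulls of free actions in types $A$ and $D$ at once. The main theorem recovers the classifications of \cite{Ng}, \cite[Theorem A]{CP}, \cite{CZZ} and \cite{GHJ}. It also settles the following cases, which to my knowledge were open.
\begin{itemize}
\item The category $D^b(\operatorname{mod}\Lambda)$ for every finite dimensional gentle algebra $\Lambda$, and $\per\Lambda$ for every grading of $\Lambda$. In particular we obtain all their t-structures and co-t-structures.
\item The cluster categories of the remaining infinite Dynkin type $D_\infty$.
\item The higher and negative cluster categories of an $\infty$-gon with an arbitrary set of limit points.
\end{itemize}
Actions which are not free, such as those giving general skew-gentle algebras, are not treated.

Throughout, $k$ is a field, and subcategories are full and closed under isomorphisms, finite sums and summands. We fix a linearly ordered set $L$ and an order automorphism $\rho$ with $a<\rho a$ for all $a$. We assume that $\rho$ has at least two orbits, and that all orbits are unbounded in both directions. One may think of $L/\rho$ as a set of points on a circle and of $\rho$ as a full turn.

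\begin{defn}
An \emph{arc} is a pair $(a,b)$ in $L$ with $a<b<\rho a$. In type $D$ there are in addition two \emph{tagged arcs} $a^+,a^-$ for each $a\in L$, both with coordinates $(a,\rho a)$. We write $x\le y$ if both coordinates of $x$ are at most those of $y$.
\end{defn}

A triangulated category is \emph{of type $A$} or \emph{of type $D$} if its indecomposables are the arcs and they obey the same rules as in $D^b(kA_n)$ or $D^b(kD_n)$; the precise definition is in Section~\ref{sec:def}. As an object, $(a,a)$ means $0$, while $(a,\rho a)$ means $0$ in type $A$ and $a^+\oplus a^-$ in type $D$.

\begin{setup}\label{setup}
A group $G$ acts by dg automorphisms on a small dg category $\cC$, and $\cD=\per\cC$ is of type $A$ or $D$. Let $\cC/G$ be the dg orbit category and $\cT=\per(\cC/G)$ the triangulated hull, cf.\ \cite{Ke2}. The canonical triangle functor $\pi:\cD\to\cT$ satisfies
\begin{equation}\label{cover}
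\Hom(\pi x,\pi y)=\bigoplus_{g\in G}\Hom(x,gy).
\end{equation}
We assume that $\cT$ is Hom-finite and that $G$ acts freely on the arcs. (For torsion free $G$ the second assumption follows from the first.)
\end{setup}

In Section~\ref{sec:prec} we characterize the precovering subcategories of $\cD$. A \emph{cut} $\alpha$ is a partition of $L$ into a non-empty lower and a non-empty upper part. We write $a<\alpha$ or $\alpha<a$ accordingly, and order the cuts by inclusion of lower parts. For a set of arcs $\fX$ and a sign $\eps$, let $\fX^\eps$ be $\fX$ with the arcs tagged $-\eps$ removed, viewed as a subset of $L\times L$. In type $A$ we have $\fX^\eps=\fX$. The next definition adapts condition PC of \cite{GHJ}.

\begin{defn}
A pair of cuts $(\alpha,\beta)$ is a \emph{limit} of $\fX^\eps$ if $\fX^\eps$ meets $(p,p']\times(q,q']$ whenever $p<\alpha<p'$ and $q<\beta<q'$. It is an \emph{upper limit} if for all $p'>\alpha$, $q'>\beta$ there is $(a,b)\in\fX^\eps$ with $\alpha<a\le p'$ and $\beta<b\le q'$.

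The set $\fX$ satisfies the \emph{fountain condition} if, for both signs, every limit $(\alpha,\beta)$ of $\fX^\eps$ with $\alpha<\beta$ (and with $\beta<\rho\alpha$ in type $A$) is an upper limit of $\fX^\eps$.
\end{defn}

\begin{mythm}
The subcategory $\add\fX$ of $\cD$ is precovering if and only if $\fX$ satisfies the fountain condition.
\end{mythm}

This is part of Theorem~\ref{precovering}. In Section~\ref{sec:band} we find the objects of $\cT$ which do not come from $\cD$.

\begin{defn}
In type $A$, a \emph{limit arc} is a pair of cuts $e=(\alpha,\beta)$ with $\alpha<\beta<\rho\alpha$. Put
\[
I_e=\{a\in L\mid\rho^{-1}\beta<a<\alpha\},\qquad J_e=\{b\in L\mid\alpha<b<\beta\}.
\]
The group $G$ permutes the limit arcs (Lemma~\ref{equiv}), and $e$ is an \emph{axis} if its stabilizer $G_e$ is non-trivial. An axis which is an upper limit of $\fX$ is \emph{forced} if $\fX$ meets $I_e\times J_e$, and \emph{free} otherwise. In type $D$ there are, by definition, no axes.
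\end{defn}

The stabilizer of an axis turns out to be infinite cyclic. Each orbit of axes carries a family of \emph{tubes} of indecomposable \emph{band objects}, with one tube for each maximal ideal of $k[X^{\pm1}]$. Every other indecomposable of $\cT$ is the image of an arc.

In Section~\ref{sec:tors} we use one more condition. Its first row is the analogue of Ng's condition (i), and the other rows are analogues of the type $D_n$ conditions of \cite{HJR}.

\begin{defn}\label{ptolemy}
A set of arcs $\fX$ satisfies the \emph{Ptolemy condition} if, whenever $x,z\in\fX$ are as in a row below, the indecomposable summands of $x'\oplus z'$ are in $\fX$. In type $A$ only (P1) applies.
\[
\begin{array}{c|cc|c|cc}
&x&z&\text{position}&x'&z'\\ \hline
\text{(P1)}&(a,b)&(c,d)&a<c\le b<d\le\rho a&(a,d)&(c,b)\\
\text{(P2)}&(a,b)&(c,d)&c\le\rho a<d\le\rho b&(\rho^{-1}d,b)&(c,\rho a)\\
\text{(P3)}&(a,b)&c^\eps&a<c\le b&a^\eps&(c,b)\\
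\text{(P4)}&a^\eps&(c,d)&c\le\rho a<d&(\rho^{-1}d)^\eps&(c,\rho a)\\
\text{(P5)}&a^\eps&c^{-\eps}&a<c\le\rho a&0&(c,\rho a)
\end{array}
\]
\end{defn}

Our main result, proved as Theorem~\ref{main}, is the following.

\begin{mythm}
For a subcategory $\cX$ of $\cT$, with set of arcs $\fX=\{x\mid\pi x\in\cX\}$, these statements are equivalent.
\begin{itemize}
\item[(i)] $\fX$ satisfies the Ptolemy and fountain conditions, and the band objects of $\cX$ make up all the tubes on forced axes and some set of tubes on free axes.
\item[(ii)] $\cX$ is precovering and extension closed.
\item[(iii)] $(\cX,\cX^\perp)$ is a torsion theory.
\end{itemize}
\end{mythm}

Section~\ref{sec:ex} specializes this to t-structures and co-t-structures and to the categories listed above.

\section{Definitions}\label{sec:def}

We write $[\,\cdots]$ for $1$ if the enclosed statement holds and for $0$ otherwise.

\begin{defn}\label{type}
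Let $\cD$ be a Hom-finite Krull--Schmidt triangulated category whose indecomposables are labelled bijectively by the arcs. It is \emph{of type $A$} if $\Sigma(a,b)=(b,\rho a)$, if
\begin{equation}\label{homA}
\dim\Hom((a,b),(c,d))=[a\le c<b\le d<\rho a],
\end{equation}
and if for $a<b<c\le\rho a$ there is a triangle
\begin{equation}\label{tri}
(a,b)\to(a,c)\to(b,c)\to.
\end{equation}
It is \emph{of type $D$} if $\Sigma(a,b)=(\rho a,\rho b)$ and $\Sigma a^\eps=(\rho a)^{-\eps}$, if
\begin{align*}
\dim\Hom((a,b),(c,d))&=[a\le c<b\le d]+[c<\rho a\le d<\rho b],\\
\dim\Hom((a,b),c^\eps)&=[a\le c<b],\\
\dim\Hom(a^\eps,(c,d))&=[c<\rho a\le d],\\
\dim\Hom(a^\eps,c^\eta)&=[\eps=\eta\text{ and }a\le c<\rho a],
\end{align*}
and if there are triangles \eqref{tri} and, for $a<b<\rho a$, triangles
\begin{equation}\label{triD}
(a,b)\to a^\eps\to b^\eps\to.
\end{equation}
\end{defn}

For $L=\Z$ and $\rho a=a+N$, these are the usual coordinates on the Auslander--Reiten quivers of $D^b(kA_{N-1})$ and $D^b(kD_{N+1})$.

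Given $z\ne0$ in $\cD$, let $E$ be the union of the $\rho$-orbits of the coordinates of its summands. The intervals $(p,p']$ with $p,p'$ consecutive in $E$ partition $L$. We call them \emph{$z$-blocks}.

\begin{lem}\label{basic}
\begin{itemize}
\item[(i)] Let $x,z$ be arcs with first coordinates $a,c$. If $\Hom(x,z)\ne0$, then $x\le z$ and $c<\rho a$, and the coordinates agree only if $x=z$. If $\Hom(z,\Sigma x)\neq0$, then $a<c$.
\item[(ii)] If $a<a'$ lie in one $z$-block, then $\Hom(\Sigma^n(a,a'),z)=0$ for all $n$.
\item[(iii)] In type $A$, if $x\le y\le z$ are arcs, then every morphism $x\to z$ factors through $y$.
\end{itemize}
\end{lem}

\begin{proof}
Parts (i) and (ii) are read off from the formulas. For (iii), let $x=(a,b)$, $y=(a',b')$ and $\Hom(x,z)\neq0$, so that $a'<b$. The obstructions to extending along $(a,b)\to(a',b)\to(a',b')$ lie in $\Hom((a,a'),z)$ and $\Hom(\Sigma^{-1}(b,b'),z)$. Both vanish by \eqref{homA}.
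\end{proof}

\begin{lem}\label{squares}
The rows of Definition~\ref{ptolemy} list all pairs of arcs with $\Hom(z,\Sigma x)\ne0$. This space is one dimensional, except in {\rm(P2)} with $c\le b$. In each row there is a non-split triangle $x\to x'\oplus z'\to z\to$.
\end{lem}

\begin{proof}
The first two claims follow from the formulas. In the five rows let $w$ be $(b,d)$, $(\rho a,d)$, $b^\eps$, $(\rho a,d)$, $(\rho a)^{-\eps}$ respectively. By \eqref{tri} and \eqref{triD} there are triangles $x\to x'\to w\to$ and $z'\to z\to w\to$. The homotopy pullback $m$ of $x'\to w\leftarrow z$ lies in triangles $x\to m\to z\to$ and $z'\to m\to x'\to$. The second splits by Lemma~\ref{basic}(i), since the summands of $x'$ have first coordinate less than $c$. The first does not split, since $x$ is not a summand of $x'\oplus z'$.
\end{proof}

Recall that in a non-split triangle with indecomposable end terms, the maps to and from each non-zero summand of the middle term are non-zero.

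\begin{lem}\label{equiv}
A triangle equivalence $\Phi$ between categories of type $A$ acts on arcs as $\varphi$ or as $\Sigma\varphi$, where $\varphi$ is an order isomorphism commuting with $\rho$, applied to both coordinates.
\end{lem}

\begin{proof}
By Lemma~\ref{squares}, a non-zero morphism $(a,b)\to(c,d)$ has cone $(c,\rho a)\oplus(b,d)$. This is indecomposable only if the two arcs share a coordinate. Fix $o\in L$. Any two of the arcs $\Phi(o,b)$ then share a coordinate, so all of them share the same one. After composing with $\Sigma$ if necessary, $\Phi(o,b)=(o',\varphi b)$ with $\varphi$ strictly increasing. Put $\varphi o=o'$ and extend $\varphi$ to commute with $\rho$. Taking cones \eqref{tri} and suspensions gives $\Phi(a,b)=(\varphi a,\varphi b)$ for all arcs. Since $\Phi$ is dense, $\varphi$ is onto. Finally, $\Sigma^{-1}\varphi=\Sigma\rho^{-1}\varphi$ on arcs.
\end{proof}

\section{Precovering subcategories}\label{sec:prec}

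A \emph{box} is a set $(p,p']\times(q,q']$ with $p<p'\le q<q'$ such that either $q'\le\rho p$, or we are in type $D$ and $(q,q']=(\rho p,\rho p']$. Boxes of the second kind are called \emph{diagonal}. Only these contain tagged arcs.

\begin{thm}\label{precovering}
For a set of arcs $\fX$, these statements are equivalent.
\begin{itemize}
\item[(i)] $\add\fX$ is precovering in $\cD$.
\item[(ii)] For each box $R$ and sign $\eps$, the ordered set $\fX^\eps\cap R$ has a finite cofinal subset.
\item[(iii)] $\fX$ satisfies the fountain condition.
\end{itemize}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii): Let $z$ be the arc $(p',q')$, tagged $\eps$ if $R$ is diagonal. Each $x\in\fX^\eps\cap R$ has a non-zero morphism to $z$. Hence a fixed precover of $z$ has a summand $y\in\fX$ with $\Hom(x,y)\ne0\ne\Hom(y,z)$. Then $x\le y\le z$, so $y\in R$, and $y$ is not tagged $-\eps$.

(ii) $\Rightarrow$ (i): Fix an arc $z$. An arc $x$ with $\Hom(x,z)\ne0$ lies in a product $P\times Q$ of $z$-blocks. Lemma~\ref{basic}(ii) gives $Q\ne P$, and in type $A$ also $Q\neq\rho P$. So $P\times Q$ is a box, and only finitely many boxes occur by Lemma~\ref{basic}(i). Let $w$ be the direct sum of the arcs in their finite cofinal subsets, for both signs. As $\Hom(w,z)$ is finite dimensional, it suffices to factor each $x\to z$ with $x\in\fX$ through $\add w$.

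By Lemma~\ref{basic}(ii), a morphism from \eqref{tri} or \eqref{triD} which raises coordinates within their blocks induces a bijection on $\Hom(-,z)$. Let $x$ have coordinates $(a,b)$. If $x$ lies below an untagged summand $(a',b')$ of $w$ in its box, use $(a,b)\to(a',b)\to(a',b')$, noting that $x$ is a summand of the object $(a,b)$. Otherwise the box is diagonal. If $x=a^\eps$, use a morphism $a^\eps\to c^\eps$ to a summand of $w$. If $x$ is untagged, it belongs to both $\fX^+$ and $\fX^-$, so it lies below summands $c^+$ and $d^-$ of $w$ in its box. Then use $(a,b)\to a^+\oplus a^-\to c^+\oplus d^-$.

(ii) $\Rightarrow$ (iii): Let $(\alpha,\beta)$ be a limit of $\fX^\eps$ as in the fountain condition, and let $p'>\alpha$, $q'>\beta$. We have $\beta\le\rho\alpha$, since all arcs satisfy $b\le\rho a$. If $\beta<\rho\alpha$, decrease $p',q'$ so that $\alpha<p'<\beta<q'<\rho\alpha$. If $\beta=\rho\alpha$, decrease them so that $\alpha<p'<\beta$ and $q'=\rho p'$. In both cases $R=(\rho^{-1}q',p']\times(p',q']$ is a box. Suppose that each member $(a,b)$ of a finite cofinal subset of $\fX^\eps\cap R$ has $a<\alpha$ or $b<\beta$. Then there are $p<\alpha$ and $q<\beta$ such that $(p,p']\times(q,q']$ lies in $R$ and has no point below such a member. This rectangle misses $\fX^\eps$, a contradiction.

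(iii) $\Rightarrow$ (ii): The pairs of cuts with $p<\alpha<p'$ and $q<\beta<q'$ form a closed, hence compact, subset of $\{0,1\}^L\times\{0,1\}^L$. The fountain condition applies to all of them. Each has a neighbourhood defined by a half-open rectangle $R'\subseteq R$ such that $\fX^\eps\cap R'$ is empty or has a greatest element. This is clear if the pair is not a limit. If it is an upper limit, choose $(a,b)\in\fX^\eps\cap R$ above it and take $R'=(p,a]\times(q,b]$. Finitely many of these neighbourhoods cover. Their rectangles then cover $R$, as one sees from the cuts immediately below the coordinates of a point.
\end{proof}

\section{Band objects}\label{sec:band}

In this section we describe $\cT$ modulo the morphisms which factor through $\cS=\add\pi\cD$. We call such morphisms \emph{negligible}. The method is a derived version of the covering theory of Dowbor and Skowro\'nski \cite{DS}. For gentle algebras the resulting list of objects is known, see \cite{HKK,OPS}.

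For an arc $x$, the terms with $g\ne1$ in \eqref{cover} form a nilpotent ideal of $\End(\pi x)$, by Lemma~\ref{basic}(i). So $\pi x$ is indecomposable, and the indecomposables of $\cS$ correspond to the $G$-orbits of arcs.

For $H\le G$, let $\hD_H$ be the derived category of $\cC/H$, that is, of $H$-equivariant dg $\cC$-modules. The compact objects of $\hD=\hD_1$ and of $\hD_G$ form $\cD$ and $\cT$. Write $|M|\in\hD$ for the underlying object of $M$. Restriction has a left adjoint $\ind$, which preserves compact objects, and a right adjoint $\coind$. We have
\[
|\ind_H^GM|=\bigoplus_{g\in G/H}g|M|,\qquad|\coind_H^GM|=\prod_{g\in G/H}g|M|,\qquad\pi=\ind_1^G.
\]
If $H\cong\Z$ and $M,N\in\hD_H$, then every $H$-invariant morphism $|M|\to|N|$ lifts to $\hD_H$, because of the triangle $\ind_1^H|M|\to\ind_1^H|M|\to M\to$.

Call $M\in\hD$ \emph{locally finite} if $\dim\Hom(x,M)<\infty$ for all $x\in\cD$. A locally finite direct sum is also a product, so $\ind M\cong\coind M$ whenever $|\ind M|$ is locally finite. For $t\in\cT$ and $x\in\cD$, the spaces
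\begin{equation}\label{adj}
\Hom(x,|t|)=\Hom(\pi x,t),\qquad\Hom(|t|,x)=\Hom(t,\pi x)
\end{equation}
are therefore finite dimensional.

Fix $o\in L$ and let $\cP$ be the category of arcs with first coordinate $o$. By Definition~\ref{type}, these generate $\cD$, satisfy $\Hom(\cP,\Sigma^n\cP)=0$ for $n\ne0$, and non-zero morphisms between them have non-zero composites. So $\cP$ is the linearization of the chain $\{b\mid o<b<\rho o\}$, with two incomparable maximal elements adjoined in type $D$. By derived Morita theory \cite[Section 9]{Ke1}, $\hD\simeq D(\operatorname{Mod}\cP)$.

\begin{lem}\label{dense}
In type $D$ we have $\cT=\cS$.
\end{lem}

\begin{proof}
We claim that for an arc $x$ and a bounded set $K\subseteq L$, only finitely many $g$ put the first coordinate of $gx$ in $K$. This is clear if $L/\rho$ is finite. Otherwise there are arcs $x,y$ with $\dim\Hom(x,y)=2$. Then $gx=(a,b)$ and $gy=(c,d)$ satisfy $a\le c<b<\rho a\le d$. So $gx$ or $gy$ maps non-trivially to $(\rho^no)^+$, where $a\le\rho^no<\rho a$. For $a\in K$ this leaves finitely many $n$, hence finitely many $g$. Any other arc is joined to $x$ by a finite zigzag of non-zero morphisms, so the claim follows from Lemma~\ref{basic}(i).

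Consequently each cohomology module of $\bigoplus_g gx$ over $\cP$ is finitely presented. Since $\cP$ is a directed union of hereditary algebras, the finitely presented modules are closed under kernels, cokernels and extensions, and have projective dimension at most $1$. Hence for $t\in\cT$ the cohomology modules of $|t|$ are finitely presented, and $|t|$ is the sum of their shifts. If $t\ne0$, some arc $x$ is thus a summand of $|t|$. Now \eqref{adj} gives $\pi x\to t\to\pi x$, with the identity as its component at $g=1$. So $\pi x$ is a summand of $t$.
\end{proof}

For the rest of this section we are in type $A$. We regard an arc as a limit arc by replacing each coordinate by the cut immediately above it.

\begin{lem}\label{limitobj}
Each limit arc defines an object of $\hD$, in such a way that \eqref{homA} and the formula for $\Sigma$ remain valid. Every locally finite object is a direct sum of limit arcs.
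\end{lem}

\begin{proof}
For $o<\alpha<\beta<\rho o$, let $(\alpha,\beta)$ be the interval module over $\cP$ supported between $\alpha$ and $\beta$. Define the other limit arcs by $\Sigma(\alpha,\beta)=(\beta,\rho\alpha)$. This agrees with the labelling of the arcs. A pointwise finite dimensional module over a chain is a sum, and so a product, of interval modules \cite[Theorem 1.2]{BC}.

Let $\omega$ be the cut immediately below $\rho o$. The modules $(\alpha,\omega)$ are injective \cite[Lemma 2.1]{BC}, so $(\alpha',\omega)\to(\beta',\omega)$ is an injective resolution of $(\alpha',\beta')$. It shows that $\Hom$ and $\operatorname{Ext}^1$ from $(\alpha,\beta)$ to $(\alpha',\beta')$ have dimensions $[\alpha\le\alpha'<\beta\le\beta']$ and $[\alpha'<\alpha\le\beta'<\beta]$, which gives \eqref{homA}. It also shows that the cohomology modules of a locally finite object have injective dimension at most $1$, so that the object is the sum of their shifts.
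\end{proof}

The arcs with a non-zero morphism to $e$ form the set $I_e\times J_e$. This set determines $e$, so $G$ acts on the objects as it does on the labels. For $x,y\in I_e\times J_e$ we have $\Hom(x,y)\ne0$ if and only if $x\le y$, and composites of non-zero morphisms are non-zero by Lemma~\ref{basic}(iii).

\begin{lem}\label{cyclic}
The stabilizer of an axis $e$ is infinite cyclic. It has a generator $\sigma$ which acts as an automorphism of $L$, raising all points of $I_e$ and lowering all points of $J_e$, and which fixes no cut strictly inside $I_e$ or $J_e$.
\end{lem}

\begin{proof}
Let $1\neq g\in G_e$ and $x\in I_e\times J_e$. If $x\le gx$, then $x<gx<g^2x<\cdots$, so $\Hom(x,g^nx)\ne0$ for all $n\ge0$, against Hom-finiteness. The same applies to $g^{-1}$, so $x$ and $gx$ are incomparable. If $g$ acted as $\Sigma\varphi$, then for $a\in I_e$ the arc $x=(a,\rho\varphi a)\in I_e\times J_e$ would share its second coordinate with $gx$. So $g$ acts as an automorphism of $L$, and moves all points of $I_e$ in one direction and all points of $J_e$ in the other.

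Suppose $g$ fixed a cut lying between two points $u<v$ of $I_e$, or of $J_e$. Replacing $g$ by $g^{-1}$ if necessary, we would get $\Hom((u,v),g^n(u,v))\ne0$ for all $n\geq0$, again a contradiction. In particular the orbits of $g$ are unbounded in both directions in $I_e$ and in $J_e$.

Fix $(a,b)\in I_e\times J_e$ and $g_0\in G_e$ with $a<g_0a$. Each $g\in G_e$ with $a<ga\le g_0a$ satisfies $g(a,b)\le(g_0a,b)$, so there are finitely many of them. Let $\sigma$ be the one with $\sigma a$ least. Any $g\in G_e$ has $a\le\sigma^{-n}ga<\sigma a$ for some $n$, whence $g=\sigma^n$.
\end{proof}

In particular $I_e$ and $J_e$ have no extreme points, so the arcs which receive a non-zero morphism from an axis $e$ form the set $J_e\times\rho I_e$.

\begin{lem}\label{orbits}
Let $e=(\alpha,\beta)$ be an axis and $t\in\cT$. The summands $e'\ne e$ of $|t|$ with $\Hom(e,e')\ne0$ or $\Hom(e',e)\neq0$ form finitely many $G_e$-orbits. Each orbit is free and is an antichain.
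\end{lem}

\begin{proof}
Write $e'=(\alpha',\beta')$. If $e'$ shared a coordinate with $e$, then by Lemma~\ref{cyclic} infinitely many $\sigma^ne'$ would lie between $e$ and $e'$. By \eqref{homA} some arc maps non-trivially to both $e$ and $e'$, and then to all of these, contradicting \eqref{adj}. So $e'$ or $\Sigma e'$ has its first coordinate strictly inside $J_e$ and its second strictly inside $\rho I_e$. As $\sigma$ moves these in opposite directions, the last claim follows.

For finiteness it is enough to treat $\alpha<\alpha'<\beta<\beta'<\rho\alpha$, since we may replace $t$ by $\Sigma t$. Fix $u\in J_e$ and $v\in\rho I_e$. Each orbit has a member with $\sigma u<\alpha'<u$. If $v<\beta'$, then $\Hom((\sigma u,v),e')\ne0$, and otherwise $\Hom(e',(u,v))\neq0$. By \eqref{adj} there are finitely many such $e'$.
\end{proof}

\begin{lem}\label{resolution}
Let $e$ be an axis and $H=G_e$. There is $E\in\hD_H$ with $|E|\cong e$ and the following property. For each $y\in I_e\times J_e$ and each $kH$-module $V$ of finite dimension $r$, there are an arc $x$ and a triangle
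\[
(\ind_1^Hx)^r\to E\otimes V\to\Sigma(\ind_1^Hy)^r\to.
\]
\end{lem}

\begin{proof}
For $y=(a,b)$ put $x=(a,\sigma^{-1}b)$. Non-zero morphisms $y\to x$ and $y\to\sigma x$ define a morphism $\ind_1^Hy\to\ind_1^Hx$. Let $E_y$ be its cone. Then $|E_y|$ is the homotopy colimit of the objects
\[
u_{m,n}=\operatorname{cone}\Big(\bigoplus_{m\le i<n}\sigma^iy\to\bigoplus_{m\le i\le n}\sigma^ix\Big).
\]
We claim that $u_{m,n}\cong(\sigma^na,\sigma^{m-1}b)$, with all transition maps non-zero. This holds for $m=n$. Inductively, $u_{m,n+1}$ is the cone of a morphism $\sigma^ny\to u_{m,n}\oplus\sigma^{n+1}x$ with non-zero components. Up to scalars, this is the first map of the triangle of Lemma~\ref{squares} ending in $(\sigma^{n+1}a,\sigma^{m-1}b)$. The step to $u_{m-1,n}$ is the same.

It follows that $\dim\Hom(z,|E_y|)=[z\in I_e\times J_e]$ for every arc $z$. Since $I_{e'}\times J_{e'}\subseteq I_e\times J_e$ forces $e'=e$, Lemma~\ref{limitobj} gives $|E_y|\cong e$. Let $E$ be any one of the $E_y$. The $H$-module $\Hom(|E_y|,|E|)$ is one dimensional, so $E\cong E_y\otimes\chi$ for a character $\chi$ of $H$. Now tensor the triangle defining $E_y$ with $\chi\otimes V$.
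\end{proof}

Choose one axis $e$ in each $G$-orbit, and an object $E$ as in the lemma. For a finite dimensional $kG_e$-module $V$ put
\[
B_eV=\ind_{G_e}^G(E\otimes V),\qquad\text{so that}\quad|B_eV|=\bigoplus_{g\in G/G_e}ge\otimes V.
\]
By the lemma $B_eV$ lies in $\cT$, and so it also equals $\coind_{G_e}^G(E\otimes V)$. The functor $B_e$ sends short exact sequences to triangles.

In the other direction, let $V_e(t)$ be $\Hom(e,|t|)$ modulo the morphisms which are not split monomorphisms. This is the multiplicity space of $e$ in $|t|$. It is a $kG_e$-module, functorial in $t$. We have $V_e(B_eV)=V$, while $V_e$ vanishes on $\cS$ and on the images of the other $B_{e'}$.

\begin{thm}\label{objects}
The indecomposables of $\cT$ outside $\cS$ are the objects $B_e(kG_e/\fm^n)$, where $e$ is a chosen axis, $\fm$ is a maximal ideal of $kG_e$, and $n\geq1$. They are pairwise non-isomorphic.
\end{thm}

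These are the \emph{band objects}, and those with fixed $e$ and $\fm$ form a \emph{tube}.

\begin{proof}
Let $t\in\cT$ be indecomposable and write $|t|=\bigoplus e'\otimes V_{e'}$ by Lemma~\ref{limitobj}. Take a summand $e$ which is either a chosen axis or not an axis, and put $H=G_e$, $V=V_e$. If $H=1$, put $E=e$.

(\emph{Step 1}) The surjection $\Hom(e,|t|)\to V$ has an $H$-linear section. We may assume $H\neq1$. The kernel is $R=\prod_{e'\ne e}\Hom(e,e')\otimes V_{e'}$. By Lemma~\ref{orbits} its non-zero factors form finitely many orbits, and since these are antichains, $\le$ induces a partial order on the set of orbits. A morphism $e'\to e''$ vanishes unless $e'\le e''$. So the product over an upward closed set of orbits is a submodule of $R$. This gives a finite filtration of $R$ whose quotients are products over single orbits, with $H$ permuting the factors freely. Such modules are coinduced from the trivial group, hence injective. So $R$ is injective and the section exists. The same argument, with the order reversed, gives a section of $\Hom(|t|,e)\to V^*$.

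(\emph{Step 2}) The sections are $H$-invariant morphisms $e\otimes V\to|t|\to e\otimes V$ whose composite is the identity. Lifting them to $\hD_H$ and taking adjoints gives
\[
\ind_H^G(E\otimes V)\to t\to\coind_H^G(E\otimes V).
\]
For each arc $x$, the composite acts on $\Hom(x,|-|)$ by a finite triangular matrix, indexed by summands $ge$ of $|t|$, with identity diagonal blocks. So it is invertible, and $t\cong\ind_H^G(E\otimes V)$ with $V$ indecomposable.

(\emph{Step 3}) If $H\ne1$, then $t$ has the stated form. If $H=1$, then $t\cong\ind_1^Ge$, and $\Hom(e,-)$ is a summand of $\Hom(t,\ind_1^G-)$, which preserves sums. So $e$ is compact and $t\in\cS$. Finally, by what we have shown every summand of $B_eV$ has the form $B_eU$, and applying $V_e$ gives the remaining claims.
\end{proof}

\begin{lem}\label{negligible}
A morphism $h:s\to B_eV$ in $\cT$ with $V_e(h)=0$ is negligible. In particular, all morphisms between different tubes are negligible.
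\end{lem}

\begin{proof}
Consider the summands $e'\ne e$ of $|s|$ with $\Hom(e',e)\neq0$. By Lemma~\ref{orbits} and its proof, we can choose $y\in I_e\times J_e$ strictly above one member of each of their orbits. By \eqref{homA}, a non-zero morphism $e'\to\Sigma y$ would force $y<e'$. This is impossible for the summands in question, since the orbits are antichains.

As $B_eV$ is coinduced, $h$ corresponds to a morphism $h':s\to E\otimes V$ in $\hD_H$, where $H=G_e$. Compose it with the morphism to $\Sigma(\ind_1^Hy)^r=\coind_1^H\Sigma y^r$ from Lemma~\ref{resolution}. The result is adjoint to a composite $|s|\to e\otimes V\to\Sigma y^r$. This vanishes on the copies of $e$ because $V_e(h)=0$, and on all other summands by the choice of $y$. So $h'$ factors through $\coind_1^Hx^r$, and $h$ factors through $\coind_1^Gx^r=\pi x^r$.
\end{proof}

From \eqref{adj} we get isomorphisms, natural in $V$,
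\begin{equation}\label{bandhom}
\begin{split}
\Hom(\pi x,B_eV)&=\bigoplus_{g\in G/G_e}\Hom(x,ge)\otimes V,\\
\Hom(B_eV,\pi x)&=\bigoplus_{g\in G/G_e}\Hom(ge,x)\otimes V^*.
\end{split}
\end{equation}

\begin{corol}\label{ghost}
Let $t$ be a band object, $s\in\cT$, and $x$ an arc.
\begin{itemize}
\item[(i)] If $\Hom(\pi x,t)\ne0$, then each $h:t\to s$ with $\Hom(\pi x,h)=0$ is negligible.
\item[(ii)] If $\Hom(t,\pi x)\ne0$, then each $h:s\to t$ with $\Hom(h,\pi x)=0$ is negligible.
\end{itemize}
\end{corol}

\begin{proof}
We may assume that $s$ is indecomposable and, by Lemma~\ref{negligible}, that it lies in the tube of $t$. Then $h$ acts on \eqref{bandhom} by a non-empty triangular matrix whose diagonal blocks are $V_e(h)$ or its dual. So $V_e(h)=0$, and Lemma~\ref{negligible} applies.
\end{proof}

\section{Torsion theories}\label{sec:tors}

Both types are allowed again. In a Hom-finite Krull--Schmidt triangulated category, $(\cX,\cX^\perp)$ is a torsion theory if and only if $\cX$ is precovering and extension closed \cite[Proposition 2.3]{IY}. We first deal with extensions, then pass between $\cD$ and $\cT$, and end with the main theorem.

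The first lemma holds in any such category. Its induction on the dimension of an endomorphism ring is borrowed from the theory of degenerations of modules, cf.\ \cite{Bo}.

\begin{lem}\label{indec}
A subcategory $\cX$ is extension closed as soon as it contains the middle term of each triangle whose end terms are indecomposable objects of $\cX$.
\end{lem}

\begin{proof}
Consider any triangle $x\to m\to z\xrightarrow{\delta}\Sigma x$. The dimensions of $\Hom(m,u)$ and $\Hom(u,m)$ are at most those for $x\oplus z$ in place of $m$. If $\delta\neq0$, the second inequality is strict for $u=z$, since $1_z$ does not lift to $m$. So in that case
\begin{equation}\label{drop}
\dim\End(m\oplus w)<\dim\End(x\oplus z\oplus w)\quad\text{for all }w.
\end{equation}
Now let $x,z\in\cX$. We show $m\in\cX$ by induction on $\dim\End(x\oplus z)$. We may assume that $\delta\ne0$ and that $x$ or $z$ is decomposable. Up to duality, $z=z_1\oplus z_2$ with $\delta|_{z_1}\neq0$ and $z_2\ne0$. The octahedral axiom gives a non-split triangle $x\to m'\to z_1\to$ and a triangle $m'\to m\to z_2\to$. The induction hypothesis applies to the first, so $m'\in\cX$. By \eqref{drop} it then applies to the second.
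\end{proof}

\begin{corol}\label{extension}
The subcategory $\add\fX$ of $\cD$ is extension closed if and only if $\fX$ satisfies the Ptolemy condition.
\end{corol}

\begin{proof}
By Lemmas~\ref{squares} and~\ref{indec}, it only remains to assume the Ptolemy condition and to treat a non-split triangle $x\to m\to z\to$ in position (P2) with $c\le b$. Put $d'=\rho^{-1}d$, so that $a<d'<c\le b<\rho a<d$. Let $y$ be an indecomposable summand of $m$. Then $x\le y\le z$.

The coordinates of $y$ lie in the $\rho$-orbits of $a,b,c,d$. Otherwise some $(x\oplus z)$-block $(p,p']$ contains a $\rho$-translate $u<p'$ of a coordinate of $y$. Take $u$ largest. By Definition~\ref{type}, a shift of $(u,p')$ maps non-trivially to $y$. By Lemma~\ref{basic}(ii) it has no non-zero morphism to $x$ or $z$, a contradiction.

So $y$ has first coordinate $a$, $d'$ or $c$, and second coordinate $b$, $\rho a$ or $d$. The pair $(a,d)$ is excluded, as $d>\rho a$. Rule (P2) puts $(d',b)$ and $(c,\rho a)$ in $\fX$. Apply (P1) to the three pairs
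\[
(a,b),(c,\rho a);\qquad(d',b),(c,\rho a);\qquad(d',b),(c,d).
\]
This puts $(a,\rho a)$, $(c,b)$, $(d',\rho a)$ and $(d',d)$ in $\add\fX$. Together with $x$ and $z$, these are all the possibilities for $y$.
\end{proof}

\begin{lem}\label{tubes}
An extension closed subcategory of $\cT$ contains every tube which it meets.
\end{lem}

\begin{proof}
With $V_n=kG_e/\fm^n$, apply $B_e$ to the exact sequences $0\to V_n\to V_{n-1}\oplus V_{n+1}\to V_n\to0$.
\end{proof}

\begin{lem}\label{lift}
If $\cX\subseteq\cT$ is precovering and extension closed, then so is $\pi^{-1}\cX\subseteq\cD$.
\end{lem}

\begin{proof}
Closure under extensions is clear. For $d\in\cD$, let $u:s\to\pi d$ be a right minimal $\cX$-precover. Suppose $s=B_eV_n\oplus s'$. By \eqref{bandhom}, the restriction of $u$ to $B_eV_n$ extends along the map $\iota:B_eV_n\to B_eV_{n+1}$ induced by an inclusion. The target lies in $\cX$ by Lemma~\ref{tubes}, so this restriction equals $uv\iota$ for some $v$. The endomorphism of $s$ given by $v\iota$ on $B_eV_n$ and by the inclusion on $s'$ then preserves $u$. It is not invertible, since $\iota$ does not split. This contradicts minimality.

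So $s=\pi x$ with $x\in\pi^{-1}\cX$, and $u$ has finitely many non-zero components $gx\to d$. For $f:z\to d$ with $z\in\pi^{-1}\cX$, factor $\pi f$ through $u$ and take the component at $1\in G$. This factors $f$ through the sum of those morphisms $gx\to d$, which is therefore a precover.
\end{proof}

For the next two lemmas, let $(\add\fX,\add\fY)$ be a $G$-invariant torsion theory in $\cD$. Put
\[
\cX_0=\add\pi\fX,\qquad\cX_1={}^\perp(\pi\fY).
\]
By \eqref{cover}, $\cX_1\cap\cS=\cX_0$. Applying $\pi$ to the triangles of the torsion theory gives:
\begin{itemize}
\item[$(*)$] For each $s\in\cS$ there is a morphism $x_s\to s$ with $x_s\in\cX_0$ through which every morphism from $\cX_1$ to $s$ factors.
\end{itemize}
In particular, a negligible morphism starting in $\cX_1$ factors through $\cX_0$.

\begin{lem}\label{axes}
A band object $t$ on the axis $e$ lies in $\cX_1$ if and only if $e$ is an upper limit of $\fX$. In that case $e$ is free if and only if $\Hom(\cX_0,t)=0$.
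\end{lem}

\begin{proof}
By \eqref{bandhom}, $t\in\cX_1$ means $\Hom(e,\fY)=0$, that is, $\fY$ misses $J_e\times\rho I_e$. Let $d$ be an arc in this set. If $e$ is an upper limit, there is $x\in\fX$ in the same set with $x\le d$. Then $\Hom(x,d)\ne0$, so $d\notin\fY$. Conversely, if $\Hom(e,\fY)=0$, a non-zero morphism $e\to d$ factors through $\add\fX$. So some $x\in\fX$ lies in $J_e\times\rho I_e$ and satisfies $x\le d$. The last claim also follows from \eqref{bandhom}.
\end{proof}

\begin{lem}\label{between}
Let $\cX$ be extension closed with $\cX_0\subseteq\cX\subseteq\cX_1$. Then $\cX$ contains all band objects on forced axes, and $\cX$ is precovering.
\end{lem}

\begin{proof}
Let $t$ be a band object on a forced axis, and choose $x\in\fX$ with $\Hom(\pi x,t)\ne0$. A basis of this space gives a triangle $\pi x^r\to t\xrightarrow{h}s\to$ with $\Hom(\pi x,h)=0$. By Corollary~\ref{ghost}(i), $h$ is negligible. As $t\in\cX_1$, we can write $h=qp$ with $p:t\to x'$, $q:x'\to s$ and $x'\in\cX_0$. Let $m$ be the cocone of $(h,q):t\oplus x'\to s$. The octahedral axiom gives a triangle $\pi x^r\to m\to x'\to$, so $m\in\cX$. The morphism $(1,-p):t\to t\oplus x'$ lifts to $m$, so $t$ is a summand of $m$. Hence $t\in\cX$.

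Objects of $\cS$ have precovers by $(*)$, so it remains to find one for a band object $t\notin\cX$. Suppose first that $t\in\cX_1$. Then its axis is free, by the previous paragraph. By Lemmas~\ref{tubes} and~\ref{negligible}, every morphism from $\cX$ to $t$ is negligible. It therefore factors through $\cX_0$ and vanishes. So $0\to t$ is a precover.

Now suppose that $t\notin\cX_1$, and choose $y\in\fY$ with $\Hom(t,\pi y)\neq0$. A basis gives a triangle $t'\xrightarrow{h}t\to\pi y^r\to$ with $\Hom(h,\pi y)=0$. By Corollary~\ref{ghost}(ii), $h$ factors as $t'\to s\to t$ with $s\in\cS$. Every morphism from $\cX$ to $t$ factors through $h$, because $\Hom(\cX,\pi y)=0$. So $x_s\to s\to t$ is a precover.
\end{proof}

\begin{thm}\label{main}
In Setup~\ref{setup}, for a subcategory $\cX$ of $\cT$ with set of arcs $\fX=\{x\mid\pi x\in\cX\}$, these statements are equivalent.
\begin{itemize}
\item[(i)] $\fX$ satisfies the Ptolemy and fountain conditions, and the band objects of $\cX$ make up all the tubes on forced axes and some set of tubes on free axes.
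\item[(ii)] $\cX$ is precovering and extension closed.
\item[(iii)] $(\cX,\cX^\perp)$ is a torsion theory.
\end{itemize}
Thus the torsion theories in $\cT$ are in bijection with the pairs $(\fX,S)$, where $\fX$ is a $G$-invariant set of arcs satisfying the Ptolemy and fountain conditions, and $S$ is any subset of
\[
\{\text{$G$-orbits of free axes of $\fX$}\}\times\operatorname{MaxSpec}k[X^{\pm1}].
\]
\end{thm}

\begin{proof}
(ii) $\Leftrightarrow$ (iii) is the result of \cite{IY} quoted above.

(ii) $\Rightarrow$ (i): By Lemma~\ref{lift}, $\add\fX$ is the first half of a $G$-invariant torsion theory $(\add\fX,\add\fY)$. The two conditions hold by Theorem~\ref{precovering} and Corollary~\ref{extension}. The proof of Lemma~\ref{lift} shows that the minimal $\cX$-precover of $\pi y$ starts in $\cX_0$. For $y\in\fY$ it is therefore zero, so $\cX_0\subseteq\cX\subseteq\cX_1$. The claim on band objects follows from Lemmas~\ref{tubes}, \ref{axes} and~\ref{between}.

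(i) $\Rightarrow$ (ii): By Theorem~\ref{precovering} and Corollary~\ref{extension} we again have a $G$-invariant torsion theory in $\cD$, and $\cX_0\subseteq\cX\subseteq\cX_1$ by Lemma~\ref{axes}. Let $\mathcal F$ consist of the band objects on free axes which are not in $\cX$. A morphism from $\cX$ to $\mathcal F$ is negligible by Lemma~\ref{negligible}, so it factors through $\cX_0$ and vanishes. Every indecomposable of $\cX_1$ lies in $\cX$ or in $\mathcal F$. Hence $\cX=\cX_1\cap{}^\perp\mathcal F$. This is extension closed, and so precovering by Lemma~\ref{between}.

The bijection follows from (i), Lemma~\ref{dense} and Theorem~\ref{objects}.
\end{proof}

\section{Examples}\label{sec:ex}

We begin with t-structures and co-t-structures, and then turn to particular categories.

\begin{thm}\label{tstr}
The torsion theory given by $(\fX,S)$ is a t-structure if and only if $\Sigma\fX\subseteq\fX$. It is a co-t-structure if and only if $\Sigma^{-1}\fX\subseteq\fX$, and in that case $\fX$ has no free axes.
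\end{thm}

\begin{proof}
The conditions are clearly necessary. Let the axis $e$ be an upper limit of $\fX$. Then $\fX$ meets $J_e\times\rho I_e=I_{\Sigma e}\times J_{\Sigma e}$. If $\Sigma\fX\subseteq\fX$, then $\Sigma e$ is an upper limit too, so it is forced. Hence $\Sigma\cX\subseteq\cX$. If $\Sigma^{-1}\fX\subseteq\fX$, then all $\Sigma^{-n}e$ with $n\ge0$ are upper limits, so all are forced. Hence $\Sigma^{-1}\cX\subseteq\cX$.
\end{proof}

From now on $k$ is algebraically closed.

\begin{example}[Cluster categories of $\infty$-gons]
Consider the linear category with objects $L$ and with a one dimensional space of morphisms $a\to b$ for $a\le b<\rho a$. Its finitely presented modules form a Frobenius category. The indecomposables are the intervals $(a,b]$ with $a<b\le\rho a$, and those with $b=\rho a$ are projective. The stable category is of type $A$. Let $\cC$ be its dg model by acyclic complexes of projectives. Both $\Sigma$ and the automorphisms of $(L,\rho)$ act on $\cC$.

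Let $Z$ be any infinite cyclically ordered set in which each point has a successor and a predecessor. Let $L$ be its universal cover, with deck transformation $\delta$ and successor map $\varphi$, and put $\rho=\delta\varphi^{-2}$. Then $\varphi$ acts as the inverse Auslander--Reiten translation. For $w\ne1$, the powers of $\varphi\Sigma^{w-1}$ move every limit arc to infinity. So $G=\langle\varphi\Sigma^{w-1}\rangle$ satisfies Setup~\ref{setup} and has no axes. The category $\cT=\cD/G$ is the $w$-cluster category of $Z$. Its torsion theories are classified by the Ptolemy and fountain conditions alone.

For $w=2$, the orbit of $(a,b)$ is the diagonal $\{a,\varphi b\}$ of $Z$. The Hom spaces between indecomposables have dimension at most one. For admissible $Z\subset S^1$, the non-zero morphisms and composites are those listed in \cite[Section 2]{GHJ}. These data determine which subcategories are precovering and equal to ${}^\perp(\cX^\perp)$. So we recover \cite[Theorem 0.9]{GHJ}, and with it the classifications of \cite{Ng} and \cite{CZZ}.
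\end{example}

The remaining examples use the following way of recognizing $\cD$.

\begin{lem}\label{union}
Let $\cD$ be the union of a chain of thick subcategories $\cD_n$, each of which is the left or right perpendicular in $\cD_{n+1}$ of the shifts of an indecomposable $z_n$. If $\cD_n\simeq D^b(kA_n)$ for all large $n$, then $\cD$ is of type $A$. If $\cD_n\simeq D^b(kD_n)$ and $z_n$ has the form $(a,a+1)$ for all large $n$, then $\cD$ is of type $D$.
\end{lem}

\begin{proof}
By Serre duality we may use left perpendiculars. In type $A$, the perpendicular of $(c,d)$ consists of the arcs with both coordinates in $\bigcup_i\rho^i(c,d]$ and the arcs with both in its complement. These two parts are orthogonal and $\cD_n$ is connected, so one part is empty. Thus $\cD_n$ consists of the arcs avoiding a single $\rho$-orbit. In type $D$ the same conclusion follows directly from Definition~\ref{type}.

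So the standard labelling of $\cD_{n+1}$ induces a labelling of $\cD_n$. This differs from any given one by a renaming of $L$ and possibly $\Sigma$ in type $A$ (Lemma~\ref{equiv}). In type $D$ it differs by a renaming and possibly a change of tags, since these give all automorphisms of $\Z D_n$ for $n\ge5$. Such changes extend to $\cD_{n+1}$. We can therefore choose compatible labellings and take their union.
\end{proof}

\begin{example}[Type $D_\infty$]
Let $\cD$ be the bounded derived category of finite dimensional representations of a zigzag quiver of type $D_\infty$. It is of type $D$, by Lemma~\ref{union} applied to the finite subquivers. Its Auslander--Reiten quiver has, up to shift, one component $\Z D_\infty$ and one component $\Z A_\infty$ \cite[III.3]{RV}. Hence $L=\Z\times\Z$ with the lexicographic order, and we may take $\rho(i,m)=(i+1,m-1)$. The functor $\tau^{-1}$ adds $1$ to $m$ and changes tags. For $w\ne1$, the dg orbit category of $\tau^{-1}\Sigma^{w-1}$ from \cite{Ke2} is $\Z$-graded, and its $\Z$-cover serves as $\cC$ in Setup~\ref{setup}. So torsion theories in the $w$-cluster category of type $D_\infty$ correspond to invariant sets of arcs satisfying (P1)--(P5) and the fountain condition.

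For $w=2$, write $[m,n]$ for the orbit of $((0,m),(0,n-1))$ if $n\ge m+2$, and for that of $((0,m),(1,n-1))$ if $n\le m$. The arcs $[m,m]$ carry a tag. The fountain condition then says the following.
\begin{itemize}
\item If one entry is fixed and $[m,n]\in\fX$ for arbitrarily large values of the other, then also for arbitrarily negative values.
\item If for every $N$ the set $\fX^\eps$ contains some $[m,n]$ with $N<n\le m$ or with $m<-N<N<n$, then for every $N$ it contains one with $n\le m<-N$.
\end{itemize}
\end{example}

\begin{thm}\label{gentle}
Let $\Lambda=kQ/I$ be a connected finite dimensional gentle algebra. Let $\cT=D^b(\operatorname{mod}\Lambda)$, or give the arrows arbitrary integer degrees and let $\cT=\per\Lambda$. Then $\cT$ arises from Setup~\ref{setup}, with $G=\pi_1(Q)$ and $\cD$ of type $A$. So Theorems~\ref{main} and~\ref{tstr} classify its torsion theories, t-structures and co-t-structures.
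\end{thm}

\begin{proof}
Lift the relations and degrees to the universal cover of $Q$. This gives a category $\widetilde\Lambda$ with a free $G$-action and quotient $\Lambda$. Exhaust the cover by finite subtrees, adding one vertex at a time. The corresponding algebras $\Lambda_n$ are gentle tree algebras. Their gradings can be removed by shifting the projectives, and they are derived equivalent to $kA_n$ by \cite{AH}. If $Q$ is a tree we are done, so assume it is not.

For $\per\Lambda$, take $\cC=\widetilde\Lambda$. Then $\cD=\bigcup\per\Lambda_n$, and each term is the left perpendicular, in the next one, of the shifts of the simple at the new vertex.

For $D^b(\operatorname{mod}\Lambda)$, let $\cC$ consist of projective resolutions of bounded complexes of finite dimensional $\widetilde\Lambda$-modules. Push-down satisfies \eqref{cover} and reaches all simple modules, so the hull is $D^b(\operatorname{mod}\Lambda)$. Subtrees are convex, so $\cD=\bigcup D^b(\operatorname{mod}\Lambda_n)$, and each term is the right perpendicular, in the next one, of the shifts of the projective at the new vertex.

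In both cases Lemma~\ref{union} applies, $\cT$ is Hom-finite, and $G$ is torsion free.
\end{proof}

In the surface model of \cite{HKK,OPS}, the orbits of arcs are the graded curves between marked points or punctures, and the orbits of axes are graded primitive closed curves. The Ptolemy condition resolves intersections of degree one. For $\Lambda=k[\xi]/(\xi^2)$ with $\xi$ in degree $w$, we obtain the categories of \cite[Theorem A]{CP}.

For the Kronecker algebra, $\cT=D^b(\operatorname{coh}\mathbb P^1)$. Here $L=\Z\times\Z$, $\rho(i,m)=(i+2,m)$, and $G$ is generated by $(i,m)\mapsto(i,m+(-1)^i)$. The arcs of the aisle $D^{\le-1}$ have one free axis, which carries the torsion sheaves supported away from $0$ and $\infty$. The choices of $S$ give the t-structures of \cite{GKR} obtained by tilting at sets of such points. Theorem~\ref{main} shows that this kind of parameter, found for module categories in \cite{CD}, is the only one which the arcs do not determine.

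\end{document}
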